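# Treewidth and minimum fill-in in even-hole-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chordless cycle of length four or more is called a *hole*. A graph is *chordal* when it has no hole, and *even-hole-free* when all its holes have odd length. Treewidth and minimum fill-in are the two classical measures of how cheaply a graph can be made chordal by adding edges.

We prove that computing either of them is NP-hard in even-hole-free graphs. More precisely, for every $\ell\ge5$, both decision problems are NP-complete for graphs whose holes all have length exactly $\ell$, even when deleting one clique leaves a chordal graph. So, unless P = NP, among all classes defined by prescribing the allowed hole lengths, the class of chordal graphs is the only one in which either problem can be solved in polynomial time.

## 1 Introduction

We consider finite simple graphs. An induced cycle on four or more vertices is a *hole*, and a graph without holes is *chordal*. A graph is *even-hole-free* if none of its holes has even length. Following Cook et al. [10], it is *$\ell$-holed* if all its holes have length $\ell$.

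A *triangulation* of $G$ is a chordal graph $F$ obtained from $G$ by adding edges, called the *fill edges*. The *treewidth* $\mathrm{tw}(G)$ is the least value of $\omega(F)-1$ over all triangulations $F$, and the *minimum fill-in* $\mathrm{mfi}(G)$ is the least number of fill edges. Given $G$ and $k$, the problems TREEWIDTH and MINIMUM FILL-IN ask whether $\mathrm{tw}(G)\le k$ and whether $\mathrm{mfi}(G)\le k$.

Tree decompositions of even-hole-free graphs have been studied intensively. Sintiari and Trotignon [15] showed that their treewidth is not bounded by any function of the clique number. Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl proved that it is logarithmic when the clique number is bounded [7], and that the tree-independence number is always polylogarithmic [8]. Recently, Hoang [13] gave a polynomial time algorithm for the maximum independent set problem in this class. To our knowledge, the complexity of computing the treewidth of an even-hole-free graph has remained open, as has that of computing its minimum fill-in.

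We settle both questions: the two problems are NP-complete. Our reductions give complete control over the lengths of holes, and so they classify both problems in every class defined by hole lengths.

Section 2 states the results and compares them with earlier work. Section 3 builds the graphs that serve for both reductions. Sections 4 and 5 treat treewidth and minimum fill-in, and Section 6 completes the proof.

### Notation

We write $[n]=\{1,\dots,n\}$. For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and $N[v]=N(v)\cup\{v\}$. A vertex is *complete* to $S$ if it is adjacent to every vertex of $S$, and *simplicial* if its neighborhood is a clique.

Weights are positive integers on the vertices, and $w(S)$ is the total weight of $S$. The weight of an edge $uv$ is $w(u)w(v)$. The *width* of a triangulation of a weighted graph is the largest weight of one of its cliques. Its *cost* is the total weight of its fill edges.

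We use the following standard facts.

- **(F1)** The chordal graphs are the intersection graphs of subtrees of a tree [12]. Pairwise intersecting subtrees have a common node.
- **(F2)** Chordality is preserved by adding a simplicial vertex, and by gluing two chordal graphs along a clique.
- **(F3)** In a chordal graph, if $S$ and $S'$ are disjoint connected sets with no edge between them, then $N(S)\cap N(S')$ is a clique. (Otherwise, shortest paths through $S$ and through $S'$ form a hole.)
- **(F4)** A graph partitioned into two cliques $P$ and $Y$ is chordal if and only if the sets $N(p)\cap Y$, for $p\in P$, are totally ordered by inclusion [16].

## 2 Results

Arnborg, Corneil and Proskurowski [2] proved that TREEWIDTH is NP-complete, and Yannakakis [16] did the same for MINIMUM FILL-IN. Both proofs produce *co-bipartite* graphs, that is, graphs partitioned into two cliques. Treewidth is also known to be hard in cubic graphs [3], even to approximate within any constant factor [4].

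These results do not transfer to even-hole-free graphs. An even-hole-free co-bipartite graph is chordal. Subdividing edges does not help either, because every subdivision of $K_{2,3}$ has an even hole.

On the positive side, call a set $S$ a *minimal separator* of $G$ if $G\setminus S$ has two components whose neighborhood is $S$. Bouchitté and Todinca [5, 6] showed that both problems can be solved in polynomial time in any class with polynomially many minimal separators. A *pyramid* is obtained from $K_4$ by subdividing two or three of the edges at one vertex. Chudnovsky, Thomassé, Trotignon and Vušković [9] proved that an even-hole-free graph on $n$ vertices with no induced pyramid has $O(n^8)$ minimal separators; see [1] for a generalization. So both problems are polynomial for even-hole-free graphs without pyramids.

With pyramids, the number of minimal separators can be exponential. This alone does not make a problem hard, as the algorithm of [13] shows. Our main result, proved in Section 6, is that treewidth and fill-in do become hard.

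**Theorem 2.1.** *For every integer $\ell\ge5$, TREEWIDTH and MINIMUM FILL-IN are NP-complete when restricted to $\ell$-holed graphs that have a clique whose deletion leaves a chordal graph. In particular, both are NP-complete in even-hole-free graphs.*

**Corollary 2.2.** *Let $L$ be a set of integers, each at least $4$. Restricted to graphs whose holes all have length in $L$, TREEWIDTH and MINIMUM FILL-IN are solvable in polynomial time if $L=\emptyset$, and NP-complete otherwise.*

*Proof.* A chordal graph has treewidth $\omega-1$ and minimum fill-in $0$, and its clique number can be computed in polynomial time. If $4\in L$, hardness follows from [2, 16], since co-bipartite graphs are 4-holed. In every other case Theorem 2.1 applies. ∎

### The source of hardness

Both reductions start from 3-PARTITION, which is NP-complete even when the numbers are written in unary [11]. An instance consists of integers $m\ge2$, $B$ and $a_1,\dots,a_n$, with $n=3m$, $B/4<a_i<B/2$ and $\sum_i a_i=mB$. The question is whether it has a *solution*, that is, a map $\lambda:[n]\to[m]$ such that

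$$\sum_{\lambda(i)=j}a_i=B\qquad\text{for all } j\in[m].$$

By doubling all numbers, we may assume that $B$ and the $a_i$ are even.

Our graphs have the overall shape of the $k$-pyramids and $k$-thetas described in [9]: many independent legs join an apex to a base. Here there are two apex vertices $r$ and $s$, and each leg consists of two cliques with nested neighborhoods.

A tree decomposition sweeps the legs from the apex to the base. The vertex $r$ fixes where the sweep starts. The vertex $s$ can be dropped only after the sweep has advanced in every leg, and the position reached in leg $i$ at that moment encodes $\lambda(i)$. The idea that one such shared constraint makes independent branches hard to interleave is taken from the hardness of weighted one-shot pebbling on parallel paths, due to Jin, Purohit, Svitkina, Vee and Wang [14]. For fill-in, we also use the familiar scheduling device of enforcing equal loads by minimizing a sum of squares.

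## 3 Graphs with one hole length

The *blow-up* $G^w$ of a weighted graph $(G,w)$ is obtained by replacing each vertex $v$ with a clique $K_v$ of size $w(v)$, and each edge $uv$ with all edges between $K_u$ and $K_v$. The following lemma is folklore.

**Lemma 3.1.** *The graphs $G$ and $G^w$ have the same hole lengths. Moreover, $\mathrm{tw}(G^w)+1$ is the least width, and $\mathrm{mfi}(G^w)$ is the least cost, of a triangulation of $(G,w)$.*

*Proof.* A hole of $G^w$ has at most one vertex in each $K_v$, and $G$ is isomorphic to an induced subgraph of $G^w$. This gives the first statement. Hence, if $F$ is a triangulation of $G$, then $F^w$ is a triangulation of $G^w$. Its clique number is the width of $F$, and its number of fill edges is the cost of $F$.

Conversely, represent a triangulation $H$ of $G^w$ by subtrees. For $v\in V(G)$, let $T_v$ be the intersection of the subtrees of the vertices of $K_v$. By (F1), $T_v$ is non-empty, and $T_u$ meets $T_v$ whenever $uv\in E(G)$. So the intersection graph $F$ of the $T_v$ is a triangulation of $G$, and $F^w$ is a subgraph of $H$. ∎

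For $\ell\ge5$ and $n,m\ge2$, we define a graph $G=G(\ell,n,m)$ in three steps.

**The legs.** For each $i\in[n]$, take two cliques

$$X_i=\{x_{i,1},\dots,x_{i,m-1}\},\qquad Y_i=\{y_{i,1},\dots,y_{i,m}\},$$

and join $x_{i,j}$ to $y_{i,j'}$ exactly when $j\le j'$. Add a vertex $u_i$ complete to $X_i\cup\{y_{i,m}\}$. Set $X=\bigcup_i X_i$, $Y=\bigcup_i Y_i$ and $U=\{u_1,\dots,u_n\}$.

**The apex.** Add two adjacent vertices $r$ and $s$. Make $r$ complete to $X$, and make $s$ complete to $X\cup U$.

**The base.** Suppose first that $\ell\ge6$, and set $d=\lfloor(\ell-4)/2\rfloor$. For each $i$, add a path $Q_i=q_{i,1}\dots q_{i,d}$ and make $q_{i,1}$ complete to $Y_i$. If $\ell$ is even, identify $q_{1,d},\dots,q_{n,d}$ into one vertex. If $\ell$ is odd, make these vertices pairwise adjacent. For $\ell=5$, take the graph built for $\ell=6$ (so $d=1$) and turn $Y$ into a clique.

Let $Q$ be the set of all vertices $q_{i,j}$. It is connected, $N(Q)=Y$, and each vertex of $Y$ has exactly one neighbor in $Q$. Every block of $G[Y\cup Q]$ is a clique, so this graph is chordal. For $i\ne i'$, it has a unique induced path between any given vertex of $Y_i$ and any given vertex of $Y_{i'}$, and that path has length $\ell-4$.

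**Lemma 3.2.** *The graph $G\setminus\{r,s\}$ is chordal, and $G$ is $\ell$-holed.*

*Proof.* In $G\setminus\{r,s\}$, delete for each $i$ the vertices $u_i,x_{i,m-1},\dots,x_{i,1}$ in this order. Each is simplicial when it is deleted, and what remains is $G[Y\cup Q]$. So $G\setminus\{r,s\}$ is chordal.

Let $C$ be a hole of $G$. It contains a vertex $v\in\{r,s\}$, and it does not contain both $r$ and $s$ because $N[r]\subseteq N[s]$. The two neighbors of $v$ in $C$ are non-adjacent, so they lie in $X_i\cup\{u_i\}$ and $X_{i'}\cup\{u_{i'}\}$ for some $i\neq i'$.

No further vertex of $X$ is in $C$, since $v$ is complete to $X$. No further vertex of $U$ is in $C$ either: $s$ is complete to $U$, and the vertices of $U$ are simplicial in $G\setminus\{s\}$. So the rest of $C$ is an induced path of $G[Y\cup Q]$ from $Y_i$ to $Y_{i'}$. It has length $\ell-4$, and hence $C$ has length $\ell$. ∎

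In the next two sections, we fix $\ell\ge5$ and an instance of 3-PARTITION, and $G$ stands for $G(\ell,n,m)$. Only the weights differ between the two sections.

## 4 Treewidth

Set $D_j=(1+2+\dots+j)B$ for $j\in[m]$. For $i\in[n]$ and $j<m$, define

$$w(x_{i,j})=D_m-D_j,\qquad w(y_{i,j})=D_m-D_j-a_i,\qquad w(y_{i,m})=ma_i.$$

These are positive because $D_m-D_j\ge mB$. Next, for $i\in[n]$ and $q\in Q$, define

$$w(r)=D_m,\qquad w(u_i)=D_m+1,\qquad w(q)=D_m+w(X)+1,\qquad w(s)=w(Y)+w(Q).$$

The target width is

$$k=w(s)+w(X)+D_m.$$

For $j\in[m]$, set $Z_{i,j}=\{x_{i,1},\dots,x_{i,j-1}\}\cup\{y_{i,j},\dots,y_{i,m}\}$. Exchanging $x_{i,j}$ for $y_{i,j}$ lowers the weight by $a_i$. Therefore

$$w(Z_{i,j})=w(X_i)+ja_i. \tag{4.1}$$

**Lemma 4.1.** *If the instance has a solution, then $(G,w)$ has a triangulation of width at most $k$.*

*Proof.* Number the legs so that the solution $\lambda$ is non-decreasing, and set $E_i=\sum_{h<i}\lambda(h)a_h$. We have

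$$E_i+ja_i\le D_j\qquad\text{whenever }\lambda(i)\le j\le m. \tag{4.2}$$

Indeed, for $j=\lambda(i)$ the left side is at most $\sum_{\lambda(h)\le j}\lambda(h)a_h=D_j$. When $j$ increases by one, the left side grows by $a_i$ and the right side by more than $B$.

We build a tree decomposition, starting with a path of bags. The first bag is $\{r,s\}\cup X$, which has weight $k$. Then, for $i=1,\dots,n$, and within each $i$ for $j=m,m-1,\dots,\lambda(i)$, comes the bag

$$W_{i,j}=\{s\}\ \cup\ \bigcup_{h<i}Z_{h,\lambda(h)}\ \cup\ Z_{i,j}\ \cup\ \{x_{i,j}\}\ \cup\ \bigcup_{h>i}X_h,$$

where $x_{i,j}$ is omitted when $j=m$. By (4.1) and (4.2),

$$w(W_{i,j})=w(s)+w(X)+E_i+ja_i+(D_m-D_j)\le k.$$

The last bag of the path is $Y\cup Q\cup\{x_{i,j}: j<\lambda(i)\}$. Its weight is at most $w(s)+w(X)$.

For each $i$, attach to $W_{i,m}$ a leaf with bag $\{s,u_i,y_{i,m}\}\cup X_i$. This bag has weight $w(s)+w(X_i)+D_m+1+ma_i$. That is at most $k$, because $w(X_h)\ge mB>ma_i$ for any $h\ne i$.

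Along the path, each vertex of $\{r,s\}\cup X$ occupies an initial segment, and each vertex of $Y\cup Q$ a final segment. The leaf at $W_{i,m}$ has no vertex outside $W_{i,m}$ except $u_i$. So the bags containing any given vertex form a subtree.

An edge $x_{i,j}y_{i,j'}$ lies in $W_{i,j}$ if $j\ge\lambda(i)$, and in the last bag otherwise. Every other edge lies in the first bag, the last bag or an attached leaf. Turning each bag into a clique gives the required triangulation, by (F1). ∎

**Lemma 4.2.** *If $(G,w)$ has a triangulation of width at most $k$, then the instance has a solution.*

*Proof.* Represent the triangulation by subtrees $T_v$ of a tree. The union $T_Q$ of the $T_q$, for $q\in Q$, is a subtree. It is disjoint from $T_s$, because $w(s)+w(q)=k+1$.

Let $t_0t_1\dots t_p$ be a shortest path from $T_r\cap T_s$ to $T_Q$, and set $W_c=\{v:t_c\in T_v\}$. Each $W_c$ is a clique of the triangulation, so $w(W_c)\le k$. A vertex of $W_0$ belongs to an initial segment of $W_0,\dots,W_p$. Let $b$ be the largest index with $s\in W_b$, and note that $b<p$.

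(1) *Every path of $G$ from a vertex of $W_0$ to a vertex of $Y$ meets $W_c\cap W_{c+1}$, for every $c<p$.*

The subtrees of the vertices of the path, together with $T_Q$, have a connected union containing $t_0$ and $t_p$. So one of them contains the edge $t_ct_{c+1}$. It is not $T_Q$, since $t_c\notin T_Q$. Thus (1) holds.

(2) *We have $W_0=\{r,s\}\cup X$.*

Some $v\in\{r,s\}$ is not in $W_1$. Applying (1) to the paths $vxy$, we see that $W_0$ contains an end of every edge $xy$ of $G$ with $x\in X$ and $y\in Y$. So if $X_i\not\subseteq W_0$, and $j$ is the least index with $x_{i,j}\notin W_0$, then $Z_{i,j}\subseteq W_0$. By (4.1), $Z_{i,j}$ is heavier than $X_i$. Since $r,s\in W_0$ and $\{r,s\}\cup X$ already has weight $k$, (2) follows.

(3) *If $c<p$ and $x_{i,j}\notin W_{c+1}$, then $y_{i,j},\dots,y_{i,m}\in W_c\cap W_{c+1}$. Moreover, $w(W_c\cap(X_i\cup Y_i))\ge w(X_i)$ for all $i$ and all $c\le p$.*

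The first assertion is (1) applied to the edges $x_{i,j}y_{i,j'}$, which is allowed by (2). It implies that each $W_c$ contains $X_i$ or some $Z_{i,j}$. So the second assertion follows from (4.1).

Let $\lambda(i)$ be the least $j<m$ such that $x_{i,j}\notin W_b$. If there is no such $j$, set $\lambda(i)=m$.

(4) *For every $i$, we have $Z_{i,\lambda(i)}\subseteq W_b$.*

For $\lambda(i)<m$, this follows from (3). For $\lambda(i)=m$, we must show that $y_{i,m}\in W_b$. By (1) applied to the path $su_iy_{i,m}$, the set $W_b$ contains $u_i$ or $y_{i,m}$. If it contained $u_i$, then (3) would give $w(W_b)\ge w(s)+w(X)+w(u_i)>k$. Thus (4) holds.

(5) *For every $j\in[m]$, the number $\sigma_j=\sum_{\lambda(i)\le j}\lambda(i)a_i$ is at most $D_j$.*

For $j=m$, this follows from (4), (4.1) and $w(W_b)\le k$. Suppose that $j<m$, and set $I=\{i:\lambda(i)\le j\}$. We may assume that $I\neq\emptyset$.

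Let $c$ be the largest index such that $W_c$ contains $x_{h,\lambda(h)}$ for some $h\in I$, and fix such an $h$. The index $c$ exists by (2). Also $c<b$, so $s\in W_c$.

Consider any $i\in I$. Since $x_{i,\lambda(i)}\notin W_{c+1}$, claim (3) puts $y_{i,\lambda(i)},\dots,y_{i,m}$ in $W_c$. The vertices $x_{i,1},\dots,x_{i,\lambda(i)-1}$ are in both $W_0$ and $W_b$, and hence in $W_c$. So $Z_{i,\lambda(i)}\subseteq W_c$.

In addition, $W_c$ contains $x_{h,\lambda(h)}$, which is in none of these sets and has weight at least $D_m-D_j$. Using (3) for the legs outside $I$, we obtain

$$k\ \ge\ w(W_c)\ \ge\ w(s)+w(X)+\sigma_j+D_m-D_j.$$

This is the inequality claimed in (5).

To finish, set $\delta_j=D_j-\sigma_j\ge0$ and $\delta_0=0$, and let $A_j=\sum_{\lambda(i)=j}a_i$. Then $\delta_j-\delta_{j-1}=j(B-A_j)$. Consequently

$$0=\sum_{j=1}^m(B-A_j)=\sum_{j=1}^{m-1}\frac{\delta_j}{j(j+1)}+\frac{\delta_m}{m}.$$

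So every $\delta_j$ is zero. Hence every $A_j$ equals $B$, and $\lambda$ is a solution. ∎

## 5 Minimum fill-in

We now give $G$ new weights. Set $A=mB$. For $i\in[n]$ and $j<m$, set

$$\gamma_{i,j}=a_i(A-jB)-\tfrac12a_i^2.$$

This is a positive integer, since $a_i$ is even and $A-jB\ge B>a_i$. Let $\Gamma$ be the sum of all the $\gamma_{i,j}$, and let $\beta=mA\Gamma$. Define

$$w(y_{i,j})=\gamma_{i,j}\quad(j<m),\qquad w(y_{i,m})=\beta a_i.$$

Observe that

$$w(Y_i)\le\beta(a_i+1)\le\beta B\le\tfrac12w(Y). \tag{5.1}$$

We say that the base is *odd* if $\ell$ is odd and at least 7. Set

$$\Phi=(d-1)\,w(Y)+\begin{cases}\sum_{i<i'}\min\{w(Y_i),w(Y_{i'})\}&\text{if the base is odd,}\\ 0&\text{otherwise.}\end{cases}$$

With $\alpha=\Phi+1$, define

$$w(x_{i,j})=\alpha a_i,\qquad w(s)=\alpha\beta.$$

Finally, set $P=\{s\}\cup X$, and give every vertex of $\{r\}\cup U\cup Q$ the weight $M=w(P\cup Y)^2$.

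We use two auxiliary weighted graphs.

- $G_0$ is obtained from $G[P\cup Y]$ by turning $P$ and $Y$ into cliques and adding the edges $sy_{i,m}$ for all $i\in[n]$. Let $c_0$ be the total weight of the edges of $G_0$ that are not in $G$.
- $G_1$ is obtained from $G[Y\cup Q]$ by turning $Y$ into a clique.

The first two lemmas reduce the problem to $G_0$.

**Lemma 5.1.** *Among the triangulations of $G_1$ with no fill edge inside $Q$, the least cost is $M\Phi$.*

*Proof.* For the upper bound, make every vertex of $Y_i$ complete to $Q_i$. If the base is odd, also order the legs by non-decreasing $w(Y_i)$, and join all of $Y_i$ to $q_{i',d}$ whenever $i'$ comes after $i$. The added edges have total weight $M\Phi$.

In the resulting graph, the vertices $q_{i,1},\dots,q_{i,d-1}$ can be deleted in turn as simplicial vertices. What remains consists of two cliques with nested neighborhoods. So the graph is chordal by (F2) and (F4).

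For the lower bound, let $F$ be a triangulation of $G_1$ with $F[Q]=G[Q]$. Say that $y\in Y$ *covers* an edge of $G[Q]$ if it is adjacent in $F$ to both its ends.

(1) *Let $y\in Y_i$ and $y'\in Y_{i'}$ with $i\ne i'$, and let $R$ be the induced path of $G[Q]$ from $q_{i,1}$ to $q_{i',1}$. Then each edge of $R$ is covered by $y$ or by $y'$.*

The path $R$ forms a cycle of $F$ with $y$ and $y'$. In a chordal graph, each edge of a cycle forms a triangle with some third vertex of that cycle. Since $R$ is induced in $F$, the third vertex is $y$ or $y'$. Thus (1) holds.

By (1), each of the $d-1$ edges of $Q_i$ is covered by all of $Y_i$ or by all of $Y\setminus Y_i$. By (5.1), the vertices covering it have total weight at least $w(Y_i)$. Similarly, when the base is odd, the edge $q_{i,d}q_{i',d}$ is covered by all of $Y_i$ or by all of $Y_{i'}$.

For $y\in Y_i$, consider the spanning tree of $G[Q]$ formed by the paths $Q_1,\dots,Q_n$ and, if the base is odd, the edges $q_{i,d}q_{i',d}$ for $i'\ne i$. Let $e(y)$ be the number of edges of this tree that $y$ covers. The previous paragraph gives

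$$\sum_{y\in Y}w(y)e(y)\ge\Phi.$$

The edges counted by $e(y)$ form a forest on $N_F(y)\cap Q$. Hence $e(y)\le|N_F(y)\cap Q|-1$, which is the number of fill edges between $y$ and $Q$. So $F$ costs at least $M\Phi$. ∎

**Lemma 5.2.** *The least cost of a triangulation of $G$ is $M\Phi+c_0$ plus the least cost of a triangulation of $G_0$.*

*Proof.* Let $F_0$ be a triangulation of $G_0$. Glue it along $Y$ to a triangulation of $G_1$ of cost $M\Phi$ given by Lemma 5.1. Then add $r$ and the vertices of $U$, whose neighborhoods in $G$ are cliques of $G_0$. By (F2), we obtain a triangulation of $G$, and its cost is $M\Phi+c_0+\mathrm{cost}(F_0)$.

The last two terms count edges inside $P\cup Y$, so their sum is less than $M$. Hence an optimal triangulation $F$ of $G$ costs less than $M(\Phi+1)=M\alpha$.

(1) *The set $Y$ is a clique of $F$, and the fill edges between $Y$ and $Q$ have total weight at least $M\Phi$.*

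Every vertex outside $Y$ has weight at least $\alpha$. So any fill edge with one end in $Q$ has its other end in $Y$. By (F3), applied to $Q$ and $\{r,s\}\cup X\cup U$, the set $Y$ is a clique of $F$. Now Lemma 5.1 applies to $F[Y\cup Q]$, and (1) follows.

(2) *The graph $F[P\cup Y]$ is a triangulation of $G_0$.*

A fill edge at a vertex of $\{r\}\cup U$ has weight at least $M$. By (1) and the bound on the cost of $F$, there is no such edge. By (F3), applied to $\{r\}$ and $U\cup Y\cup Q$, the set $P$ is a clique of $F$. By (F3), applied to $\{u_i\}$ and $X_h\cup Y_h\cup Q$ for some $h\ne i$, the vertices $s$ and $y_{i,m}$ are adjacent in $F$. Together with (1), this gives (2).

Claims (1) and (2) yield the required lower bound on the cost of $F$. ∎

For a supergraph $F$ of $G_0$ on the same vertex set, let $\mu(F)$ be the total weight of its edges between $P$ and $Y$. The cost of a triangulation $F$ of $G_0$ is then $\mu(F)-\mu(G_0)$. Set

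$$K=\sum_{j=1}^{m-1}\Big(A^2-\tfrac12j^2B^2\Big).$$

**Lemma 5.3.** *The instance has a solution if and only if $G_0$ has a triangulation $F$ with $\mu(F)\le\alpha\beta(\beta A+K+1)$.*

*Proof.* Let $F$ be any triangulation of $G_0$. For $J\subseteq[n]$, write $a(J)=\sum_{i\in J}a_i$. For $j<m$, let $J_{i,j}$ be the set of all $h$ such that $x_{i,j}$ is adjacent to $y_{h,m}$ in $F$. Note that $i\in J_{i,j}$. Define

$$\nu(F)=\sum_{j<m}\ \sum_{i:\ sy_{i,j}\in E(F)}\gamma_{i,j}\ +\ \sum_{j<m}\ \sum_{i\in[n]}a_i\,a(J_{i,j}).$$

(1) *We have $\alpha\beta(\beta A+\nu(F))\le\mu(F)<\alpha\beta(\beta A+\nu(F)+1)$.*

The edges $sy_{i,m}$ have total weight $\alpha\beta\cdot\beta A$. The other edges from $s$ to $Y$, together with the edges from $X$ to $\{y_{1,m},\dots,y_{n,m}\}$, have total weight $\alpha\beta\,\nu(F)$. The remaining edges between $P$ and $Y$ have total weight at most $w(X)\Gamma=\alpha(m-1)A\Gamma<\alpha\beta$. Thus (1) holds.

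For $j\in[m]$, let $I_j$ be the set of all $i$ such that $s$ is complete to $\{y_{i,j},\dots,y_{i,m}\}$ in $F$. Set $L_j=a(I_j)$. We have $I_1\subseteq\dots\subseteq I_m=[n]$.

(2) *We have $\nu(F)\ge K+\frac12\sum_{j<m}(L_j-jB)^2$.*

Fix $j<m$. If $i\notin I_j$, then $x_{i,j}$ has a neighbor in $Y$ that is not adjacent to $s$. By (F4), $x_{i,j}$ is adjacent to every neighbor of $s$ in $Y$, so $J_{i,j}=[n]$. These indices $i$ contribute $A(A-L_j)$ to the second sum in $\nu(F)$.

For distinct $i,i'\in I_j$, (F4) gives $i\in J_{i',j}$ or $i'\in J_{i,j}$. Hence

$$\sum_{i\in I_j}a_i\,a(J_{i,j})\ \ge\ \tfrac12L_j^2+\tfrac12\sum_{i\in I_j}a_i^2. \tag{5.2}$$

Each $i\in I_j$ also contributes $\gamma_{i,j}$ to the first sum. By the definition of $\gamma_{i,j}$, the terms of $\nu(F)$ with index $j$ therefore add up to at least

$$A(A-L_j)+\tfrac12L_j^2+L_j(A-jB)\ =\ A^2-\tfrac12j^2B^2+\tfrac12(L_j-jB)^2.$$

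Summing over $j$ gives (2).

Suppose now that $\mu(F)\le\alpha\beta(\beta A+K+1)$. By (1) and (2), we have $\sum_{j<m}(L_j-jB)^2\le2$. Each $L_j-jB$ is even, so $L_j=jB$ for all $j<m$. Since also $L_m=mB$, the map $\lambda(i)=\min\{j:i\in I_j\}$ is a solution.

Conversely, let $\lambda$ be a solution, and number the legs so that it is non-decreasing. Order $P$ as follows:

- first the vertices $x_{i,j}$ with $j\ge\lambda(i)$, by non-decreasing $i$;
- then $s$;
- then the other vertices of $X$.

Obtain $F$ from $G_0$ by joining each vertex of $P$ to every vertex of $Y$ that is adjacent in $G_0$ to an earlier vertex of $P$. By (F4), $F$ is chordal.

In $F$, the vertex $s$ is adjacent to $y_{i,j}$ exactly when $j\ge\lambda(i)$. So $I_j=\{i:\lambda(i)\le j\}$, which is an initial segment of $[n]$, and $L_j=jB$. For $j<m$ and $i\in I_j$, we have $J_{i,j}=[i]$, so (5.2) is an equality. The first sum in $\nu(F)$ contains only the terms counted in the proof of (2). Hence $\nu(F)=K$, and (1) gives the required bound on $\mu(F)$. ∎

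## 6 The main proof

We now have everything needed for the main theorem, whose statement we repeat.

**Theorem 2.1.** *For every integer $\ell\ge5$, TREEWIDTH and MINIMUM FILL-IN are NP-complete when restricted to $\ell$-holed graphs that have a clique whose deletion leaves a chordal graph. In particular, both are NP-complete in even-hole-free graphs.*

*Proof.* Both problems are in NP, since a triangulation is a certificate.

Given an instance of 3-PARTITION in unary, let $G=G(\ell,n,m)$, and let $w$ be the weights of Section 4 or of Section 5. For fixed $\ell$, all weights are bounded by a polynomial in $m$ and $B$. So $G^w$ can be built in polynomial time. By Lemmas 3.1 and 3.2, it is $\ell$-holed, and deleting the clique $K_r\cup K_s$ leaves a chordal graph.

With the weights of Section 4, Lemmas 3.1, 4.1 and 4.2 show that the instance has a solution if and only if

$$\mathrm{tw}(G^w)\le k-1.$$

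With the weights of Section 5, Lemmas 3.1, 5.2 and 5.3 show that it has a solution if and only if

$$\mathrm{mfi}(G^w)\le M\Phi+c_0+\alpha\beta(\beta A+K+1)-\mu(G_0).$$

Both bounds can be computed in polynomial time. For odd $\ell$, the graph $G^w$ is even-hole-free. ∎

### Further restrictions

The hard instances have a tree decomposition in which every bag is the union of two cliques: take a clique tree of the chordal part, and add $K_r\cup K_s$ to each bag. So both problems are NP-complete for even-hole-free graphs of tree-independence number at most 2.

For $\ell=5$, the instances also have no induced path on eight vertices. Such a path would use at most one vertex of each $K_v$, so it is enough to consider $G$. An induced path of $G$ has at most two vertices in the clique $Y\cup Q$, and there are three cases.

- If it contains $s$, then it has at most two vertices in $\{r\}\cup X\cup U$, and so at most five in all.
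- If it contains $r$ but not $s$, then it has at most two vertices in $X$. It has at most two in $U$, since these can only be its ends. So it has at most seven in all.
- If it avoids $r$ and $s$, then deleting $Y\cup Q$ from it leaves at most two subpaths, each inside a clique $X_i\cup\{u_i\}$. So it has at most six vertices.

Hence both problems are NP-complete for (even hole, $P_8$)-free graphs.

Our reductions use large cliques and give no constant-factor gap. They leave open whether the two problems are polynomial in even-hole-free graphs of bounded clique number, and whether treewidth has a polynomial time approximation scheme in the whole class.
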